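\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Semigroup discretization and Lyapunov exponents\\ for nonautonomous delay differential equations\\ without integral separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computation of the Lyapunov exponents of delay differential equations from a finite dimensional discretization of the evolution family. Chebyshev collocation alone can fail: for a smooth, quasi-periodic, exponentially unstable scalar equation, all discrete solutions vanish in finite time for infinitely many degrees $N$. We prove that a random perturbation of the matrix entries of size $N^{-M}$, for any $M>1$, restores the convergence of all the exponents for every equation with bounded, H\"older, stationary ergodic coefficients. The perturbation may thus lie far below the discretization error, and no separation, simplicity or invertibility is assumed. The threshold is sharp: perturbations smaller than every power of $N$ do not suffice. Without stationarity the method still converges, to the central exponents. Convergence also holds for linearizations along inexact trajectories that sample an ergodic measure, with no hyperbolicity or shadowing.
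\end{abstract}

{\small\noindent{\it Keywords:} delay differential equations, Lyapunov exponents, evolution family, collocation, stochastic stability\\
MSC[2020] 34K08, 37H15, 37M25, 65L03, 65L07}

\section{Introduction}\label{s_intro}

Delay Differential Equations (DDEs) are standard models in control, optics, population dynamics and physiology, and the first thing one asks about a solution is whether it is stable. Linearization leads to
\begin{equation}\label{model}
x'(t)=F(t)x_t,\qquad x_t(\theta):=x(t+\theta),\quad\theta\in[-\tau,0],
\end{equation}
whose state $x_t$ evolves in a space of infinite dimension \cite{hvl}. For equilibria and periodic orbits, stability is decided by the eigenvalues of one evolution operator. Breda, Maset and Vermiglio \cite{bmv10,bmv12} proved that Chebyshev collocation approximates these eigenvalues; see \cite{abbl} for the present state of that theory. For more general motions the relevant quantities are the Lyapunov exponents, which are the growth rates of an infinite product of evolution operators. Since the work of Farmer \cite{farmer} they have been computed by reducing the equation to finite dimension and applying the QR iteration \cite{bggs}, see \cite{bds,bl,bvv}.

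The convergence of this procedure does not follow from that of the operators, because Lyapunov exponents are discontinuous in the uniform norm \cite{bochi}. The available error analyses \cite{badawy,bvv,dvv} rely on integral separation, or on related hypotheses that make the exponents stable under all small perturbations. Such hypotheses are hard to verify and cannot be expected of nonuniformly hyperbolic dynamics.

Here we remove them. We add a small random matrix to the collocation matrix of degree $N$ at each step, for instance one with independent entries uniform in $[-\eta_N,\eta_N]$, where $\eta_N\le N^{-2}$. The results are the following.
\begin{itemize}
\item If $\eta_N\ge N^{-M}$ for some $M$, the computed exponents converge to the exact ones for all stationary ergodic coefficients. Without stationarity, their partial sums converge to the central exponents (Theorem \ref{t_final}).
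\item Convergence persists when (\ref{model}) is the linearization along an inexact trajectory that samples an ergodic measure (Theorem \ref{t_nonlinear}).
\item If $\eta_N$ is not bounded below by a power of $N$, and in particular if $\eta_N=0$, convergence fails for a smooth quasi-periodic scalar equation (Theorem \ref{t_sharp}).
\end{itemize}
The positive results come from an {\it a priori} bound, Theorem \ref{t_bound}, which holds for general sequences of compact operators.

That noise can stabilize Lyapunov exponents is an idea of Millionshchikov \cite{mil70} and of Ledrappier and Young \cite{ly}. The closest results known to us are those of Froyland, Gonz\'alez-Tokman and Quas, for noninvertible matrices with uniform noise \cite{fgq15} and for a class of compact operators with Gaussian noise \cite{fgq19}. In these works the noise is added to the exact operators and is spread on the scale of the whole perturbation. A numerical method has only the discretized operators. They live in a different space and carry a systematic error, which here may exceed the noise by any power of $N$.

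Our proof takes a different route. We show that the exact growth of volumes is reproduced by one particular small perturbation of the matrices. This growth is the value of a polynomial in the entries of the perturbation. Upper semicontinuity of the exponents and Cauchy's estimates force this polynomial to have small effective degree, so that it cannot be much smaller at a random point. The last step uses fractional moments, in the manner of Aizenman and Molchanov \cite{am}. Polynomially small noise is known to play a similar role for the eigenvalues of large nonnormal matrices \cite{gwz}, following \cite{sniady}. For inexact trajectories we also use the avalanche principle of Goldstein and Schlag \cite{gs}.

Section \ref{s_model} describes the model and its exponents, Section \ref{s_not} the notation and Section \ref{s_discr} the method. The results are stated and proved in Section \ref{s_conv}, and Section \ref{s_appl} discusses their use. Four auxiliary lemmas are proved in Appendix \ref{s_app}.

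\section{Model, state space and exponents}\label{s_model}

Let $\cC:=C([-\tau,0];\C^d)$. Since volumes require an inner product, we take $X:=H^1(-\tau,0;\C^d)$ as the state space.

\begin{assumption}\label{a_coef}
There are $K>0$ and $\beta\in(0,1/2]$ such that the linear maps $F(t):\cC\to\C^d$ satisfy, for all $s,t\ge0$,
\[
\|F(t)\|_{\cC\to\C^d}\le K,\qquad \|F(t)-F(s)\|_{X\to\C^d}\le K|t-s|^\beta .
\]
\end{assumption}

This covers systems with finitely many discrete and distributed delays and bounded, uniformly H\"older coefficients. The delays may be H\"older functions of time too, because the elements of $X$ are $1/2$-H\"older.

Fix a step $h\ge\tau$ and define the evolution operators of (\ref{model}) by
\[
T_jx_{jh}=x_{(j+1)h},\qquad T^{(n)}:=T_{n-1}\cdots T_0 .
\]
The $T_j$ are uniformly bounded from $\cC$ into $X$, so solutions grow at the same rates in both spaces. They are compact on $X$ by Proposition \ref{p_cons} below.

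For a compact operator $A$ with singular values $s_1(A)\ge s_2(A)\ge\cdots$, let
\[
v_k(A):=s_1(A)\cdots s_k(A)=\|{\wedge^k}A\|,\qquad v_0(A):=1.
\]
This is the largest factor by which $A$ expands $k$-dimensional volumes. Set
\[
\Lambda_k:=\limsup_{n\to\infty}\frac1n\log v_k(T^{(n)})\in[-\infty,\infty).
\]
All rates are per step; division by $h$ gives rates per unit time.

We call the equation {\it stationary ergodic} if $F$ is random, Assumption \ref{a_coef} holds with deterministic constants, and $(T_j)$ is a stationary ergodic sequence. By Kingman's theorem \cite{kingman}, $\Lambda_k$ is then almost surely a limit, and
\begin{equation}\label{kingman}
\Lambda_k=\inf_m\frac1m\E\log v_k(T^{(m)}).
\end{equation}
The convergence also holds in $L^1$ when $\Lambda_k$ is finite. The {\it Lyapunov exponents} are $\lambda_k:=\lim_n\frac1n\log s_k(T^{(n)})$, so that $\Lambda_k=\lambda_1+\cdots+\lambda_k$. Compactness gives $\frac1k\log v_k(T_0)\downarrow-\infty$, hence $\lambda_k\to-\infty$ by (\ref{kingman}).

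\section{Preliminaries and notation}\label{s_not}

Matrices are written in bold. Let $(A_j)_{j\ge0}$ be compact operators on a complex Hilbert space of dimension at least $k$, with $\|A_j\|\le a$. For an interval of integers $I=[i,j)$, write $A_I:=A_{j-1}\cdots A_i$ and $A^{(n)}:=A_{[0,n)}$. For $0<r\le1$ define
\[
W_k(I,r):=\sup\{v_k((A+E)_I):\ E_j\text{ compact},\ \|E_j\|\le r\}.
\]
We abbreviate $W_k(n,r):=W_k([0,n),r)$ and $w_k(n,r):=\frac1n\log W_k(n,r)$. The upper and lower limits of $w_k(n,r)$ as $n\to\infty$ are denoted by $\overline w_k(r)$ and $\underline w_k(r)$. They are finite by Lemma \ref{l_W}.

\begin{definition}
The central exponent of order $k$ is $\Omega_k:=\lim_{r\downarrow0}\overline w_k(r)$.
\end{definition}

Thus $\Omega_k$ is the largest growth rate of $k$-volumes that arbitrarily small perturbations can produce. The name is borrowed from ordinary differential equations, where Vinograd's central exponent has this meaning for $k=1$ \cite{mil69}. Unless stated otherwise, these quantities refer to $A_j=T_j$. Clearly $\Omega_k\ge\Lambda_k$. The next statement is the usual upper semicontinuity of the exponents.

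\begin{proposition}\label{p_usc}
For $m\ge1$ and $\kappa>0$ there is $r_1=r_1(a,k,m,\kappa)>0$ such that
\begin{equation}\label{usc}
\overline w_k(r)\le\limsup_{n\to\infty}\frac1{nm}\sum_{j<n}\log\big(v_k(A_{[j,j+m)})+\kappa\big),\qquad r\le r_1.
\end{equation}
For a stationary ergodic equation, $\Omega_k=\Lambda_k$ almost surely.
\end{proposition}
\begin{proof}
For small $r$ we have $W_k([j,j+m),r)\le v_k(A_{[j,j+m)})+\kappa$ for all $j$. Split $[0,n)$ into blocks of length $m$ and two shorter ends, use submultiplicativity, and average over the $m$ possible positions of the blocks. This gives (\ref{usc}). In the stationary ergodic case the right-hand side equals $\frac1m\E\log(v_k(T^{(m)})+\kappa)$ by Birkhoff's theorem. Let $\kappa\downarrow0$ along a sequence and use (\ref{kingman}).
\end{proof}

\begin{definition}
A countable family of real or complex random variables is $\eta$-spread if the conditional law of each of them, given all the others, gives mass at most $t/\eta$ to every disc of radius $t$ in $\C$.
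\end{definition}

Independent variables uniform in $[-\eta,\eta]$ are $\eta$-spread. The definition requires neither independence nor zero mean.

\section{Discretization of the semigroup}\label{s_discr}

We use the collocation of \cite{bmv10}. Let $\cC^+:=C([0,h];\C^d)$ and $X^\pm:=H^1(-\tau,h;\C^d)$. Let $\cL_N$ be the Lagrange interpolation operator at the $N$ Chebyshev zeros in $(0,h)$. For $\varphi\in X$, let $u_\varphi\in X^\pm$ be its extension by the constant $\varphi(0)$. Define $\cV:\cC^+\to X^\pm$ and $G_j:X^\pm\to\cC^+$ by
\[
(\cV z)(t):=\int_0^{\max(t,0)}z(s)\,ds,\qquad (G_jy)(t):=F(jh+t)y_t .
\]
The exact operator $T_j$ and the collocation operator $T_{N,j}$ are given by
\begin{align}
T_j\varphi&=(u_\varphi+\cV z)_h,& z&=G_j(u_\varphi+\cV z),\label{exact}\\
T_{N,j}\varphi&=(u_\varphi+\cV z_N)_h,& z_N&=\cL_NG_j(u_\varphi+\cV z_N).\label{coll}
\end{align}
Since $h\ge\tau$, the range of $T_{N,j}$ lies in the space $X_N\subset X$ of polynomials of degree at most $N$, which has dimension $D=d(N+1)$. Let $\bs T_{N,j}$ be the matrix of $T_{N,j}|_{X_N}$ in a fixed orthonormal basis. Nodal bases are discussed in Remark \ref{r_basis}.

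We perturb $\bs T_{N,j}$ by a random $D\times D$ matrix $\bs\Xi_{N,j}$. If the equation is random, these matrices are taken independent of it.

\begin{assumption}\label{a_noise}
There are $c,M_0>0$ such that, for all large $N$, $\|\bs\Xi_{N,j}\|\le N^{-c}$ for every $j$, and the entries of $\bs\Xi_{N,0},\bs\Xi_{N,1},\ldots$ form an $N^{-M_0}$-spread family.
\end{assumption}

Independent entries uniform in $[-N^{-M_0},N^{-M_0}]$ qualify for every $M_0>1$. In particular, real equations can be treated in real arithmetic.

The exponents are computed by the discrete QR iteration. Take a matrix $\bs Y$ with $D$ rows and one column for each exponent sought. Its entries are uniform in $[-1,1]$ and independent of each other and of everything else. Let $\bs Q_0$ be its Gram--Schmidt orthonormalization, and set
\begin{equation}\label{qr}
(\bs T_{N,j}+\bs\Xi_{N,j})\bs Q_j=\bs Q_{j+1}\bs R_j,\qquad
\lambda_{k,N}(n):=\frac1n\sum_{j<n}\log[\bs R_j]_{kk}.
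\end{equation}
Here $\bs Q_{j+1}$ has orthonormal columns and $\bs R_j$ is upper triangular with positive diagonal. By Lemma \ref{l_qr}, the iteration is almost surely well defined and, as $n\to\infty$,
\begin{equation}\label{Sigma}
\sum_{i=1}^k\lambda_{i,N}(n)=\Sigma_k(n)+o(1),\qquad
\Sigma_k(n):=\frac1n\log v_k\big((\bs T_N+\bs\Xi_N)^{(n)}\big).
\end{equation}

\section{Convergence analysis}\label{s_conv}

Section \ref{s_conv1} estimates the error in one step. Section \ref{s_conv2} transfers the exact growth of volumes to finite dimension, and Section \ref{s_conv3} shows that the random perturbation recovers it. Inexact trajectories and sharpness are treated in Sections \ref{s_conv4} and \ref{s_conv5}. Constants $C$ are independent of $N$, $j$ and $n$.

\subsection{Convergence of $T_{N,j}$ to $T_j$}\label{s_conv1}

Any algebraic rate is enough for our purpose, and the argument of \cite{bmv10} gives one.

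\begin{proposition}\label{p_cons}
Under Assumption \ref{a_coef} and for large $N$, (\ref{coll}) has a unique solution for all $j$ and $\varphi$, and
\[
\|T_j-T_{N,j}\|\le CN^{-\beta}\log N .
\]
Moreover, for fixed $k$ and large $N$, there are subspaces $K_j\subset X_N$ of dimension $2k$ with $\|T_{N,j}|_{K_j}\|\le CN^{-\beta}\log N$. The constants depend on $F$ only through $K$ and $\beta$.
\end{proposition}
\begin{proof}
For $y\in X^\pm$ and $s,t\in[0,h]$,
\[
|(G_jy)(t)-(G_jy)(s)|\le K|t-s|^\beta\|y_t\|_X+K\|y_t-y_s\|_\cC\le C|t-s|^\beta\|y\|_{X^\pm}.
\]
Jackson's theorem and the bound $O(\log N)$ for the Lebesgue constant \cite{rivlin} give $\|(I-\cL_N)G_j\|_{X^\pm\to\cC^+}\le CN^{-\beta}\log N$. Since $|(G_j\cV z)(t)|\le K\int_0^t|z|$, the Neumann series gives $\|(I-G_j\cV)^{-1}\|\le e^{Kh}$ on $\cC^+$. Hence $\|(I-\cL_NG_j\cV)^{-1}\|\le2e^{Kh}$ for large $N$. The first claim follows from
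\[
(I-\cL_NG_j\cV)(z-z_N)=(I-\cL_N)G_j(u_\varphi+\cV z).
\]
The operator $T_{N-2k,j}$ has rank at most $D-2k$, so it vanishes on a subspace $K_j\subset X_N$ of dimension $2k$. There $T_{N,j}=T_{N,j}-T_{N-2k,j}$, and the first claim implies the second.
\end{proof}

\subsection{Relation between exact and discrete volumes}\label{s_conv2}

In this section and in Theorem \ref{t_bound}, $X$ is any complex Hilbert space and $X_N$ any subspace of finite dimension $D\ge k$, with orthogonal projection $P$. We identify operators on $X_N$ with their matrices in an orthonormal basis. The quantities $W_k$ and $w_k$ refer to the sequence $(A_j)$ below.

\begin{assumption}\label{a_abs}
The operators $A_j$ are compact, the operators $B_j$ map $X$ into $X_N$, and all have norm at most $a$. For some $0<r\le(a+5)^{-8}$ and all $j$:
\begin{itemize}
\item[(i)] $\|A_j-B_j\|\le r/2$;
\item[(ii)] either $X_N=X$, or $\|B_j|_{K_j}\|\le r$ on a subspace $K_j\subset X_N$ of dimension $2k$.
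\end{itemize}
\end{assumption}

Write $\bs B_j:=B_j|_{X_N}$. An exact solution may at times be nearly orthogonal to $X_N$, so projecting it is not enough. We store its unresolved part in the directions $K_j$, which the scheme almost ignores.

\begin{proposition}\label{p_back}
Under Assumption \ref{a_abs}, for every $n$ there are matrices $\bs Z_0,\ldots,\bs Z_{n-1}$ such that
\[
\|\bs Z_j\|\le(a+3)r^{1/2},\qquad v_k\big((\bs B+\bs Z)^{(n)}\big)\ge\tfrac12r^{k/2}W_k(n,r).
\]
\end{proposition}
\begin{proof}
Choose $\hat A_j$ with $\|\hat A_j-A_j\|\le r$, and a $k$-dimensional subspace $V_0\subset X$ on which $\hat A^{(n)}$ expands volumes by at least $\frac12W_k(n,r)>0$. The spaces $V_j:=\hat A^{(j)}V_0$, $j\le n$, have dimension $k$.

If $X_N\ne X$, then $K_j\cap(PV_j)^\perp$ has dimension at least $k$, so there is a linear isometry $U_j$ from $(I-P)V_j$ into it. If $X_N=X$, take $U_j=0$. Define $H_j:V_j\to X_N$ by
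\[
H_jx:=Px+r^{-1/2}U_j(I-P)x .
\]
The two terms are orthogonal. Therefore
\begin{equation}\label{H}
\|x\|\le\|H_jx\|\le r^{-1/2}\|x\|,\qquad\|(I-P)x\|\le r^{1/2}\|H_jx\|.
\end{equation}
Let $x\in V_j$ and $y:=(\hat A_j-B_j)x$, so that $\|y\|\le2r\|x\|$. Since $B_jx\in X_N$,
\begin{align*}
H_{j+1}\hat A_jx-B_jx&=Py+r^{-1/2}U_{j+1}(I-P)y,\\
B_jx-B_jH_jx&=B_j(I-P)x-r^{-1/2}B_jU_j(I-P)x .
\end{align*}
By (\ref{H}), the first line has norm at most $2r^{1/2}\|H_jx\|$ and the second at most $(ar^{1/2}+r)\|H_jx\|$. Define
\[
\bs Z_jH_jx:=H_{j+1}\hat A_jx-B_jH_jx,\qquad x\in V_j,
\]
and let $\bs Z_j$ vanish on the orthogonal complement of $H_jV_j$ in $X_N$. Then $\|\bs Z_j\|\le(a+3)r^{1/2}$, and $(\bs B+\bs Z)^{(n)}H_0=H_n\hat A^{(n)}$ on $V_0$. By (\ref{H}), $H_n$ does not decrease $k$-volumes and $H_0$ multiplies them by at most $r^{-k/2}$. The claim follows.
\end{proof}

\subsection{Computation and convergence for the exponents}\label{s_conv3}

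The matrices $\bs Z_j$ are not computable, and they may lie far outside the support of the noise. The next theorem shows that the noise nevertheless produces almost the same growth.

\begin{theorem}\label{t_bound}
Let Assumption \ref{a_abs} hold, and let $M\ge1$ satisfy $D\le r^{-M}$. Let $\bs\Xi_j$ be random matrices with $\|\bs\Xi_j\|\le r/2$ whose entries form an $r^M$-spread family. Set $\Sigma_k(n):=\frac1n\log v_k((\bs B+\bs\Xi)^{(n)})$. Then almost surely, as $n\to\infty$,
\begin{equation}\label{bound}
0\le w_k(n,r)-\Sigma_k(n)\le72M\big[w_k(n,r^{1/4})-w_k(n,r)\big]+2r+o(1).
\end{equation}
\end{theorem}
\begin{proof}
For any matrix $\bs\zeta_j$, the operator $B_j+\bs\zeta_jP$ leaves $X_N$ invariant and restricts to $\bs B_j+\bs\zeta_j$. Hence
\begin{equation}\label{lift}
v_k\big((\bs B+\bs\zeta)^{(n)}\big)\le W_k(n,\rho)\qquad\text{if }\ r/2+\max_j\|\bs\zeta_j\|\le\rho\le1 .
\end{equation}
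This gives the first inequality in (\ref{bound}).

For the second, fix $n$ and take $\bs Z$ from Proposition \ref{p_back}. Let the columns of $\bs U$ and $\bs V$ be the $k$ leading left and right singular vectors of $(\bs B+\bs Z)^{(n)}$. Consider the deterministic polynomial
\[
p(\bs\zeta):=\det\big(\bs U^*(\bs B_{n-1}+\bs\zeta_{n-1})\cdots(\bs B_0+\bs\zeta_0)\bs V\big)
\]
in the $\nu:=nD^2$ entries of $\bs\zeta_0,\ldots,\bs\zeta_{n-1}$. It is affine in each variable, since changing one entry adds a multiple of a matrix of rank at most one inside the determinant. Moreover,
\[
|p(\bs\zeta)|\le v_k\big((\bs B+\bs\zeta)^{(n)}\big),\qquad|p(\bs Z)|\ge p_*:=\tfrac12r^{k/2}W_k(n,r).
\]

We first show that the terms of high degree are negligible. Write
\[
p\big(\bs\Xi+z(\bs Z-\bs\Xi)\big)=\sum_{s\ge0}c_sz^s,\qquad z\in\C,
\]
and let $R:=r^{-1/8}\ge a+5$. We have $\|\bs Z_j-\bs\Xi_j\|\le(a+4)r^{1/2}\le1$ and
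\[
r+R(a+4)r^{1/2}\le(a+5)r^{3/8}\le r^{1/4}.
\]
By (\ref{lift}) and Cauchy's estimates on $|z|=R$, it follows that $|c_s|\le W_k(n,r^{1/4})R^{-s}$. Define the deterministic integer
\[
m:=\left\lceil\frac{\log\big(2W_k(n,r^{1/4})/p_*\big)}{\log R}\right\rceil .
\]
Since $R\ge2$, we get $\sum_{s>m}|c_s|\le p_*/2$. Evaluation at $z=1$ then gives $\sum_{s\le m}|c_s|\ge p_*/2$.

For a set $S$ of variables, let $\partial_S$ denote one differentiation in each of them. By Taylor's formula, $c_s$ is the sum over $|S|=s$ of $\partial_Sp(\bs\Xi)$ times a product of entries of $\bs Z-\bs\Xi$. These entries have modulus at most $1$. Hence, for every realization of the noise,
\begin{equation}\label{lowdeg}
\frac{p_*}2\le\sum_{|S|\le m}|\partial_Sp(\bs\Xi)| .
\end{equation}

We now use the randomness. Divide (\ref{lowdeg}) by $|p(\bs\Xi)|$, use the subadditivity of the square root and apply Lemma \ref{l_frac}. With $b:=2r^{-M/2}$ and $t:=r/(bD^2)\le1$,
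\[
\E\left(\frac{p_*}{2|p(\bs\Xi)|}\right)^{1/2}\le\sum_{s\le m}\binom\nu sb^s\le t^{-m}(1+bt)^\nu\le t^{-m}e^{nr}.
\]
By Markov's inequality, the variable on the left exceeds $n^2t^{-m}e^{nr}$ with probability at most $n^{-2}$. By the Borel--Cantelli lemma, almost surely and for all large $n$,
\[
n\Sigma_k(n)\ge\log|p(\bs\Xi)|\ge nw_k(n,r)-2m\log(1/t)-2nr-O(\log n).
\]
Finally,
\[
\log(1/t)\le\big(2+\tfrac52M\big)\log(1/r)\le\tfrac92M\log(1/r)
\]
and
\[
m=\frac{8n\,[w_k(n,r^{1/4})-w_k(n,r)]}{\log(1/r)}+O(1).
\]
Substituting these gives (\ref{bound}).
\end{proof}

Thus the amount by which the computed rate can fall is controlled by the amount by which perturbations can raise the exact one. This gives the main result for (\ref{model}).

\begin{theorem}\label{t_final}
Under Assumptions \ref{a_coef} and \ref{a_noise}, the following hold almost surely for every $k$, with limits in $[-\infty,\infty)$.
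\begin{itemize}
\item[(i)] For any equation (\ref{model}),
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\sum_{i=1}^k\lambda_{i,N}(n)=\Omega_k .
\]
\item[(ii)] For any stationary ergodic equation (\ref{model}),
\begin{equation}\label{conv}
\lim_{N\to\infty}\liminf_{n\to\infty}\lambda_{k,N}(n)=\lim_{N\to\infty}\limsup_{n\to\infty}\lambda_{k,N}(n)=\lambda_k .
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Let $r:=N^{-c'}$ with $0<c'<\min(\beta,c)$, and let $M:=\max(2,M_0)/c'$. By Proposition \ref{p_cons}, Theorem \ref{t_bound} applies to $A_j=T_j$ and $B_j=T_{N,j}$ for large $N$. By (\ref{Sigma}) it is enough to study $\Sigma_k(n)$.

Apply (\ref{bound}) along a sequence of times on which $w_k(n,r)\to\overline w_k(r)$. This gives the lower estimate in
\[
\overline w_k(r)-72M\big[\overline w_k(r^{1/4})-\overline w_k(r)\big]-2r\le\limsup_{n}\Sigma_k(n)\le\overline w_k(r),
\]
and the upper one is immediate. As $N\to\infty$, $M$ stays fixed while $\overline w_k(r)$ and $\overline w_k(r^{1/4})$ tend to $\Omega_k$. This proves (i). If $\Omega_k=-\infty$, only the upper estimate is needed.

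For (ii), condition on the equation. We have $\underline w_k(r)\ge\Lambda_k$, and $\Omega_k=\Lambda_k$ by Proposition \ref{p_usc}. If $\Lambda_k$ is finite, (\ref{bound}) yields
\begin{equation}\label{error}
\limsup_n|\Sigma_k(n)-\Lambda_k|\le72M\big[\overline w_k(r^{1/4})-\Lambda_k\big]+2r,
\end{equation}
which tends to $0$ as $N\to\infty$. Since $\lambda_{k,N}(n)=\Sigma_k(n)-\Sigma_{k-1}(n)+o(1)$, (\ref{conv}) follows. If $\Lambda_k=-\infty$, then $\lambda_k=-\infty$, and we use (i) together with $\Sigma_k-\Sigma_{k-1}\le\Sigma_k/k$.
\end{proof}

\begin{remark}\label{r_basis}
Suppose that the entries are perturbed in a basis of $X_N$ with condition number $\kappa$, norms being still those induced by $X$. The entries of $\bs Z-\bs\Xi$ are then bounded by $\kappa$ instead of $1$, which amounts to replacing $b$ by $\kappa^{1/2}b$. For the Lagrange basis at Chebyshev points of $[-\tau,0]$, Markov's polynomial inequality gives $\kappa=O(N^3)$. Growth rates do not depend on the inner product used in (\ref{qr}). Hence Theorem \ref{t_final} holds for the corresponding nodal matrices of \cite{bmv10}, with independent errors uniform in $[-N^{-M_0},N^{-M_0}]$, for any $M_0>4$.
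\end{remark}

\subsection{Convergence along inexact trajectories}\label{s_conv4}

Consider now the real nonlinear equation
\begin{equation}\label{nonlinear}
x'(t)=f(x_t),
\end{equation}
where $f:C([-\tau,0];\R^d)\to\R^d$ has a bounded and Lipschitz derivative $f'$. Let $\Phi$ be its time-$h$ map and $\mu$ an ergodic $\Phi$-invariant probability measure. Let $A(y):X\to X$ be the evolution operator on $[0,h]$ of the linearization along the solution starting at $y$, and write $A^{(n)}(y):=A(\Phi^{n-1}y)\cdots A(y)$.

By Gronwall's inequality and (\ref{exact}), $\Phi$ and $A$ are Lipschitz with respect to the norm of $\cC$, and $A$ is bounded. Each $A(y)$ is compact by the Arzel\`a--Ascoli theorem. In this section $\lambda_k$ and $\Lambda_k$ refer to the stationary ergodic sequence $A(\Phi^jz)$, where $z$ has law $\mu$.

A computed trajectory of a chaotic equation need not stay close to any exact one, so Theorem \ref{t_final} does not apply directly. We require only that it has a small residual and the right statistics.

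\begin{assumption}\label{a_traj}
The functions $x^N:[-\tau,\infty)\to\R^d$ have a common Lipschitz constant. For some $c_1>0$ and all large $N$:
\begin{itemize}
\item[(i)] $|(x^N)'(t)-f(x^N_t)|\le N^{-c_1}$ for almost all $t\ge0$;
\item[(ii)] with $y_j:=x^N_{jh}$, the Prokhorov distance in $\cC$ between $\frac1n\sum_{j<n}\delta_{y_j}$ and $\mu$ is less than $N^{-c_1}$ for all $n\ge n_0(N)$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{t_nonlinear}
Let Assumptions \ref{a_noise} and \ref{a_traj} hold, and apply (\ref{qr}) with $F(t)=f'(x^N_t)$. Then (\ref{conv}) holds almost surely for every $k$, where $\lambda_k$ are the exponents of $\mu$.
\end{theorem}
\begin{proof}
The operators $T_j$, and with them $W_k$ and $w_k$, now depend on $N$. Assumption \ref{a_coef} holds with constants independent of $N$. Hence (\ref{bound}) holds with $r=N^{-c'}$ and fixed $M$, and we may take $c'<c_1/2$. We claim that
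\begin{align}
\limsup_N\overline w_k(r^{1/4})&\le\Lambda_k&&\text{for every }k,\label{U}\\
\liminf_N\underline w_k(r)&\ge\Lambda_k&&\text{whenever }\lambda_k>\lambda_{k+1}.\label{L}
\end{align}
These claims imply the theorem. By (\ref{bound}), they give the convergence of $\Sigma_k$ to $\Lambda_k$ at each index with $\lambda_k>\lambda_{k+1}$, and the upper estimate at every index. Since $\lambda_k\to-\infty$, any other $k$ with $\Lambda_k$ finite lies between two consecutive such indices, counting $0$ as one. Between them $\Lambda_k$ is affine in $k$, while $\Sigma_k(n)$ is concave. This gives the lower estimate at $k$, and one concludes as in Theorem \ref{t_final}.

By Strassen's theorem \cite{strassen}, two laws on a Polish space at Prokhorov distance less than $\varepsilon$ admit a coupling in which the variables are within $\varepsilon$ with probability at least $1-\varepsilon$. Thus, for $n\ge n_0(N)$, there are an index $J$ uniform in $[0,n)$ and a point $z$ with law $\mu$ such that the event $\mathcal E:=\{\|y_J-z\|_\cC\le r^2\}$ has probability at least $1-r^2$. For the rest of the proof, probabilities refer to this coupling.

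Gronwall's inequality gives $\|y_{j+1}-\Phi y_j\|_\cC\le Cr^2$ and $\|T_j-A(y_j)\|\le Cr^2$. Therefore
\begin{equation}\label{shadow}
\|T_{J+i}-A(\Phi^iz)\|\le C^{i+1}r^2\qquad\text{on }\mathcal E,\ \text{for all }i\ge0 .
\end{equation}
For fixed $m$ and $\kappa$, (\ref{usc}) and (\ref{shadow}) bound the left-hand side of (\ref{U}) by $\frac1m\int\log(v_k(A^{(m)})+2\kappa)\,d\mu$. Now (\ref{U}) follows from (\ref{kingman}).

To prove (\ref{L}), fix $\sigma$ with $0<2\sigma<\lambda_k-\lambda_{k+1}$. We use windows of length $\ell:=\lfloor c_0\log(1/r)\rfloor$, where $c_0>0$ is small and independent of $N$. Let $P_j:=\wedge^kT_{[j,j+\ell)}$. Call $j$ {\it good} if
\[
\|P_{j+\ell}P_j\|\ge e^{-\sigma\ell}\|P_{j+\ell}\|\|P_j\|
\]
and, for both $i=j$ and $i=j+\ell$,
\[
\|P_i\|\ge e^{\ell(\Lambda_k-\sigma)},\qquad v_2(P_i)\le\tfrac14e^{-2\sigma\ell}\|P_i\|^2 .
\]
Otherwise call $j$ {\it bad}.

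Consider first the same quantities along the exact orbit of $z$. In probability, the norm for one window has exponential rate $\Lambda_k$ in $\ell$, and the norm for two consecutive windows has rate $2\Lambda_k$. Since $v_2(\wedge^kA)=v_{k-1}(A)v_{k+1}(A)$, the quantity $v_2$ has rate $\Lambda_{k-1}+\Lambda_{k+1}<2\Lambda_k-2\sigma$. By (\ref{shadow}), on $\mathcal E$ each of these quantities differs from its counterpart at $j=J$ by at most $C^\ell r^2$. For small $c_0$ this is less than $e^{-(2|\Lambda_k|+3\sigma)\ell}$. Consequently
\[
q:=\mathbb P(J\text{ is bad})\to0\qquad\text{as }N\to\infty,\ \text{uniformly in }n\ge n_0(N).
\]

Next let $g_j$ be the negative part of $\frac1\ell\log W_k([j,j+\ell),r)$. Lemma \ref{l_W} gives $g_j\le k\log(1/r)$. For small $c_0$, the right-hand side of (\ref{shadow}) is at most $r$ when $i<\ell$. Hence on $\mathcal E$ we have $W_k([J,J+\ell),r)\ge v_k(A^{(\ell)}(z))$. The functions $\frac1\ell\log v_k(A^{(\ell)})$ converge in $L^1(\mu)$, so they are uniformly integrable. It follows that, with the same uniformity in $n$,
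\[
q':=\E\big[g_J1_{\{J\text{ bad}\}}\big]\le\E\Big[\big|\tfrac1\ell\log v_k(A^{(\ell)}(z))\big|1_{\{J\text{ bad}\}}\Big]+kr^2\log(1/r)\to0 .
\]

Fix an offset $o\in[0,\ell)$. Split $[0,n)$ into windows $[j,j+\ell)$ with $j\equiv o\pmod\ell$, and two shorter ends. Group the windows into runs by cutting after each window whose index $j$ is bad. In a run of $s\ge2$ windows, all but possibly the last are good. Lemma \ref{l_ap} with $\vartheta=e^{-\sigma\ell}$ then shows that $v_k$ of the product over the run is at least $e^{s\ell(\Lambda_k-3\sigma)}$, once $e^{\sigma\ell}\ge2$. A run made of a single window has $W_k\ge e^{-\ell g_j}$. Joining the runs by Lemma \ref{l_W}, we obtain
\[
\log W_k(n,r)\ge n(\Lambda_k-3\sigma)-\sum_{\substack{j<n\text{ bad}\\ j\equiv o}}\Big(\ell g_j+\ell|\Lambda_k|+k\log\frac{a+1}r\Big)-O(1),
\]
where $O(1)$ is independent of $n$. Averaging over $o$ gives
\[
w_k(n,r)\ge\Lambda_k-3\sigma-q'-q\Big(|\Lambda_k|+\frac k\ell\log\frac{a+1}r\Big)-O(1/n).
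\]
The factor multiplying $q$ is bounded as $N\to\infty$. Letting $n\to\infty$, then $N\to\infty$ and then $\sigma\to0$ proves (\ref{L}).
\end{proof}

\subsection{Sharpness of the threshold}\label{s_conv5}

Exponents of smooth quasi-periodic cocycles are known to be discontinuous \cite{jm,wy}. We show that the collocation error itself can trigger such a discontinuity.

\begin{theorem}\label{t_sharp}
Let $\delta_N\ge0$ satisfy $\liminf_NN^M\delta_N=0$ for every $M$, and let $\tau=1$ and $h=2$. There are degrees $N_i\to\infty$ and a stationary ergodic scalar equation
\[
x'(t)=b(t)x(t-1),
\]
with $b$ real, $C^\infty$ and quasi-periodic with two frequencies, such that $\lambda_1\ge1$ while
\[
\lim_{i\to\infty}\limsup_{n\to\infty}\frac1n\log\big\|(\bs T_{N_i}+\bs\Xi_{N_i})^{(n)}\big\|=-\infty
\]
for all perturbations with $\|\bs\Xi_{N,j}\|\le\delta_N$. Without perturbation, $\bs T_{N_i}^{(n)}=0$ for every large $i$ and all large $n$.
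\end{theorem}
\begin{proof}
Fix an irrational $\alpha$. For $\theta\in\R/\mathbb Z$ we set
\[
b(2j+t):=g(\theta+j\alpha,t),\qquad 0\le t\le2,
\]
where $g$ is smooth and vanishes unless $t\in[5/4,7/4]$. Then $b$ is smooth and quasi-periodic with frequencies $1/2$ and $\alpha/2$. The equation is stationary ergodic when $\theta$ is uniform.

Since $b$ vanishes on the first half of each step, both $T_j\varphi$ and $T_{N,j}\varphi$ depend on $\varphi(0)$ only. In the step with phase $\theta$, the value at the right endpoint is multiplied by
\[
\gamma(\theta):=1+\int_0^2g(\theta,t)\,dt
\]
in the exact equation, and by some $\gamma_N(\theta)$ in the discrete one. Birkhoff's theorem gives $\lambda_1\ge\int\log|\gamma|$. The number $\gamma_N(\theta)$ depends only on the values of $g(\theta,\cdot)$ at the nodes.

Fix a smooth real $\chi$ supported in $[5/4,7/4]$ with integral $1$. For the coefficient $(u-1)\chi$, the exact multiplier is $u$. The discrete multiplier is real and continuous in $u$, and by Proposition \ref{p_cons} it converges to $u$ uniformly on $[-1,1]$. For large $N$ it therefore has a zero $u_N$, with $u_N\to0$. Choose increasing $N_i\ge8$ with
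\[
|u_{N_i}|\le2^{-i},\qquad\delta_{N_i}\le N_i^{-i^4}.
\]
The interval $[5/4,7/4]$ contains an open subinterval of length $1/(2N_i+2)$ free of the $N_i$ nodes. Let $\chi_i$ be a rescaled copy of $\chi$ supported in it, with integral $1$ and $\|\chi_i\|_{C^l}\le C_lN_i^{l+1}$. The scheme of degree $N_i$ does not see $\chi_i$.

Let $\psi(s):=\exp(-s^{-1/2})$ for $s>0$ and $\psi(s):=0$ otherwise. Take a smooth $\phi:\R\to[0,1]$ equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $(-1,1)$, with $\int_{-1}^1\log\phi>-\infty$. For instance, let $\phi$ be positive on $(-1,1)$ and equal to $\psi(1-|s|)$ near $\pm1$.

Divide the circle into an arc $\Gamma_0$ of length $1/2$ and arcs $\Gamma_i$, $i\ge1$, of lengths proportional to $i^{-3}$. Let $s\in[-1,1]$ be the affine coordinate on each arc. Let $\epsilon_i\in\{\pm1\}$ satisfy $\epsilon_iu_{N_i}\ge0$, and put $\rho_i:=1/\log N_i\le1/2$. For a constant $L>0$, define
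\[
g:=\begin{cases}
-\chi+L\phi(s)\chi&\text{on }\Gamma_0,\\[.3em]
-\chi+\phi(s)\Big[\big(u_{N_i}+\epsilon_i2^{-i}\psi(|s|-\rho_i)\big)\chi+\epsilon_iN_i^{-i}\chi_i\Big]&\text{on }\Gamma_i,\ i\ge1.
\end{cases}
\]
The part of $g+\chi$ supported on $\Gamma_i$ is smooth, with $C^l$ norm at most $C_li^{3l}(2^{-i}+N_i^{l+1-i})$. These bounds are summable in $i$ for every $l$, so $g$ is smooth.

On $\Gamma_i$, $i\ge1$, we have
\[
|\gamma|=\phi(s)\big(|u_{N_i}|+2^{-i}\psi(|s|-\rho_i)+N_i^{-i}\big).
\]
Keep only the last term for $|s|\le\rho_i$, and only the middle one elsewhere. This gives $\int_{-1}^1\log|\gamma|\,ds\ge-Ci$. Summing over the arcs, $\int\log|\gamma|\ge\frac12\log L-C$ with $C$ independent of $L$. Thus $\lambda_1\ge1$ for large $L$.

On the other hand, consider the subarc $|s|\le\rho_i$ of $\Gamma_i$. Its length $p_i$ is proportional to $1/(i^3\log N_i)$. On it, $g$ agrees with $(u_{N_i}-1)\chi$ at the $N_i$ nodes, so $\gamma_{N_i}=0$. Whenever $\theta+j\alpha$ falls in this subarc, $\bs T_{N_i,j+1}\bs T_{N_i,j}=0$, and the product of the two perturbed matrices has norm at most $C\delta_{N_i}$. By equidistribution, this happens for a fraction $p_i$ of the even indices $j$. Hence the unperturbed product eventually vanishes, and the growth rate of the perturbed one is at most $C-\frac12p_ii^4\log N_i$, which tends to $-\infty$.
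\end{proof}

Theorems \ref{t_final} and \ref{t_sharp} together give the exact threshold.

\begin{corollary}
Let the entries of the $\bs\Xi_{N,j}$ be independent and uniform in $[-\eta_N,\eta_N]$, with $0<\eta_N\le N^{-2}$. Then (\ref{conv}) holds for all stationary ergodic equations and all steps $h\ge\tau$ if and only if $\eta_N\ge N^{-M}$ for some $M$ and all large $N$.
\end{corollary}

\section{Applications}\label{s_appl}

We mention three situations to which the results apply.
\begin{itemize}
\item {\it Forced linear equations.} Theorem \ref{t_final} covers quasi-periodic, almost periodic and stationary random coefficients satisfying Assumption \ref{a_coef}, for almost every phase or realization. If sampling at multiples of $h$ destroys ergodicity, it applies to each ergodic component. Whenever $\lambda_1\ne0$, its sign is computed correctly for all large $N$.

\item {\it Chaotic attractors.} Theorem \ref{t_nonlinear} applies, for instance, to the Mackey--Glass equation studied in \cite{farmer}. It also gives the convergence of the sum of the positive exponents. The rates in Assumption \ref{a_traj} only balance two resolutions. If the residuals and Prokhorov distances of a sequence of trajectories are less than $\varepsilon_i\to0$, however slowly, the proof applies to any degrees $N_i\to\infty$ bounded by a fixed power of $1/\varepsilon_i$.

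\item {\it Other evolution equations.} Delay equations enter Theorem \ref{t_final} only through Proposition \ref{p_cons}. The same proof applies to any bounded sequence of operators on a Hilbert space with $s_i(A_j)=O(i^{-c})$, and to any approximations with range in a subspace of dimension $D$ and error $O(D^{-c})$ in norm, uniformly in $j$. Indeed, these bounds imply Assumption \ref{a_abs} with $r$ a negative power of $D$. For $X_N=X=\C^D$, Theorem \ref{t_bound} and Proposition \ref{p_usc} show that the exponents of a bounded ergodic matrix cocycle converge as $r\to0$ under all $r^M$-spread perturbations of size $r$, however biased.
\end{itemize}

Three limitations should be kept in mind. The bound (\ref{error}) gives a rate of convergence only when the decay of $\overline w_k(r)-\Lambda_k$ is known. We do not prove that a given integrator samples a given invariant measure; this is the hypothesis in Assumption \ref{a_traj}(ii). Finally, Assumption \ref{a_noise} resembles the usual probabilistic model of rounding errors, but actual rounding errors are discrete and are not covered.

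\appendix
\section{Appendix}\label{s_app}

\begin{lemma}\label{l_W}
In the setting of Section \ref{s_not}, $r^{k|I|}\le W_k(I,r)\le(a+1)^{k|I|}$. For nonempty adjacent intervals $I=[i,j)$ and $I'=[j,l)$,
\[
\Big(\frac r{a+1}\Big)^kW_k(I,r)W_k(I',r)\le W_k(I\cup I',r)\le W_k(I,r)W_k(I',r).
\]
\end{lemma}
\begin{proof}
The upper bounds follow from the submultiplicativity of $v_k$. For the lower ones, let $U,V:\C^k\to X$ be isometries. Let $O$ be a unitary polar factor of $V^*A_jU$ and set $E_j:=rVOU^*$. Then all singular values of $V^*(A_j+E_j)U$ are at least $r$. Using such a perturbation at every step gives $W_k(I,r)\ge r^{k|I|}$.

Now let $\Pi$ and $\Pi'$ be admissible perturbed products over $I$ and $[j+1,l)$. Take for $U$ the $k$ leading left singular vectors of $\Pi$, and for $V$ the $k$ leading right singular vectors of $\Pi'$. If $l=j+1$, then $\Pi'$ is the identity and $V$ is arbitrary. With $E_j$ as above,
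\[
v_k\big(\Pi'(A_j+E_j)\Pi\big)\ge r^kv_k(\Pi')v_k(\Pi).
\]
Take suprema and use $W_k(I',r)\le(a+1)^k\sup v_k(\Pi')$.
\end{proof}

\begin{lemma}\label{l_frac}
Let $\xi_1,\ldots,\xi_\nu$ be distinct members of an $\eta$-spread family, and let $p\not\equiv0$ be a complex polynomial affine in each variable. Then $p(\xi)\ne0$ almost surely and, for every $S\subset\{1,\ldots,\nu\}$,
\[
\E\left|\frac{\partial_Sp(\xi)}{p(\xi)}\right|^{1/2}\le\big(2\eta^{-1/2}\big)^{|S|}.
\]
\end{lemma}
\begin{proof}
The conditional laws have no atoms, so the first claim follows by induction on $\nu$. For the second we use induction on $|S|$, the case $S=\emptyset$ being trivial. We may assume $\partial_Sp\not\equiv0$. Pick $i\in S$ and write
\[
\frac{\partial_Sp}p=\frac{\partial_ip}p\cdot\frac{\partial_{S\setminus\{i\}}(\partial_ip)}{\partial_ip}.
\]
The second factor does not involve $\xi_i$. The first equals $1/(\xi_i-z)$, where $z$ depends only on the other variables. Conditionally on these, the mean of $|\xi_i-z|^{-1/2}$ is at most
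\[
\int_0^\infty\min\big(1,\eta^{-1}u^{-2}\big)\,du=2\eta^{-1/2}.
\]
Now apply the induction hypothesis to $\partial_ip$.
\end{proof}

\begin{lemma}\label{l_qr}
Under Assumption \ref{a_noise} and for large $N$, the iteration (\ref{qr}) is almost surely well defined and (\ref{Sigma}) holds.
\end{lemma}
\begin{proof}
By Lemma \ref{l_frac}, almost surely $\bs Y$ has full rank and every $\bs T_{N,j}+\bs\Xi_{N,j}$ is invertible. Let $\bs\Pi_n:=(\bs T_N+\bs\Xi_N)^{(n)}$, and let $\bs Y_k$ consist of the first $k$ columns of $\bs Y$. Then
\[
\sum_{i\le k}\lambda_{i,N}(n)=\frac1n\log\frac{v_k(\bs\Pi_n\bs Y_k)}{v_k(\bs Y_k)}\le\Sigma_k(n).
\]
Condition on the sequence $(\bs\Pi_n)$, and let $\bs V_n$ contain the $k$ leading right singular vectors of $\bs\Pi_n$. We have $v_k(\bs\Pi_n\bs Y_k)\ge v_k(\bs\Pi_n)|\det(\bs V_n^*\bs Y_k)|$. The determinant is affine in each entry of $\bs Y_k$ and homogeneous of degree $k$. By the Cauchy--Binet formula, one of its coefficients has modulus at least $D^{-k/2}$. Lemma \ref{l_frac} with $\eta=1$ gives $\E|\det(\bs V_n^*\bs Y_k)|^{-1/2}\le2^kD^{k/4}$. By the Borel--Cantelli lemma, $|\det(\bs V_n^*\bs Y_k)|\ge n^{-4}$ for all large $n$.
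\end{proof}

The last lemma is a one-sided form of the avalanche principle \cite{gs}; see \cite{dk} for noninvertible matrices.

\begin{lemma}\label{l_ap}
Let $0<\vartheta\le1$, and let $P_1,\ldots,P_s$ be nonzero compact operators on a Hilbert space with
\[
\|P_{i+1}P_i\|\ge\vartheta\|P_{i+1}\|\|P_i\|,\qquad v_2(P_i)\le\tfrac14\vartheta^2\|P_i\|^2 .
\]
Then $\|P_s\cdots P_1\|\ge(\vartheta/2)^{s-1}\prod_i\|P_i\|$.
\end{lemma}
\begin{proof}
For operators $P,Q,R$ and unit vectors $x,x',y,y'$,
\[
\langle PQRx,y\rangle\langle Qx',y'\rangle-\langle PQx',y\rangle\langle QRx,y'\rangle
=\big\langle(\wedge^2Q)(Rx\wedge x'),P^*y\wedge y'\big\rangle .
\]
Taking suprema gives
\[
\|PQ\|\|QR\|\le\|PQR\|\|Q\|+\|P\|\|R\|v_2(Q).
\]
Normalize $\|P_i\|=1$ and set $c_i:=\|P_i\cdots P_1\|$, with $c_0:=1$. The choice $P=P_{i+1}$, $Q=P_i$, $R=P_{i-1}\cdots P_1$ yields $c_{i+1}\ge\vartheta c_i-\frac14\vartheta^2c_{i-1}$. Since $c_1\ge\frac12\vartheta c_0$, induction gives $c_{i+1}\ge\frac12\vartheta c_i$ for all $i<s$.
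\end{proof}

\begin{thebibliography}{99}\small

\bibitem{am} M.~Aizenman and S.~Molchanov. Localization at large disorder and at extreme energies: an elementary derivation. {\em Comm. Math. Phys.}, 157:245--278, 1993.

\bibitem{abbl} A.~And\`o, G.~Bosco, D.~Breda, and D.~Liessi. Approximating evolution operators of linear delay equations: a general framework for the convergence analysis. arXiv:2512.24964.

\bibitem{badawy} M.~Badawy and E.~S. Van Vleck. Perturbation theory for the approximation of stability spectra by QR methods for sequences of linear operators on a Hilbert space. {\em Linear Algebra Appl.}, 437:37--59, 2012.

\bibitem{bggs} G.~Benettin, L.~Galgani, A.~Giorgilli, and J.-M. Strelcyn. Lyapunov characteristic exponents for smooth dynamical systems and for Hamiltonian systems; a method for computing all of them. {\em Meccanica}, 15:9--30, 1980.

\bibitem{bochi} J.~Bochi. Genericity of zero Lyapunov exponents. {\em Ergodic Theory Dynam. Systems}, 22:1667--1696, 2002.

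\bibitem{bds} D.~Breda and S.~Della Schiava. Pseudospectral reduction to compute Lyapunov exponents of delay differential equations. {\em Discrete Contin. Dyn. Syst. Ser. B}, 23:2727--2741, 2018.

\bibitem{bl} D.~Breda and D.~Liessi. Lyapunov exponents of renewal equations: numerical approximation and convergence analysis. arXiv:2404.11191.

\bibitem{bmv10} D.~Breda, S.~Maset, and R.~Vermiglio. Semigroup discretization and spectral approximation for linear nonautonomous delay differential equations. arXiv preprint, January 2010.

\bibitem{bmv12} D.~Breda, S.~Maset, and R.~Vermiglio. Approximation of eigenvalues of evolution operators for linear retarded functional differential equations. {\em SIAM J. Numer. Anal.}, 50:1456--1483, 2012.

\bibitem{bvv} D.~Breda and E.~S. Van Vleck. Approximating Lyapunov exponents and Sacker--Sell spectrum for retarded functional differential equations. {\em Numer. Math.}, 126:225--257, 2014.

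\bibitem{dvv} L.~Dieci and E.~S. Van Vleck. On the error in computing Lyapunov exponents by QR methods. {\em Numer. Math.}, 101:619--642, 2005.

\bibitem{dk} P.~Duarte and S.~Klein. {\em Lyapunov exponents of linear cocycles: continuity via large deviations}. Atlantis Press, 2016.

\bibitem{farmer} J.~D. Farmer. Chaotic attractors of an infinite-dimensional dynamical system. {\em Physica D}, 4:366--393, 1982.

\bibitem{fgq15} G.~Froyland, C.~Gonz\'alez-Tokman, and A.~Quas. Stochastic stability of Lyapunov exponents and Oseledets splittings for semi-invertible matrix cocycles. {\em Comm. Pure Appl. Math.}, 68:2052--2081, 2015.

\bibitem{fgq19} G.~Froyland, C.~Gonz\'alez-Tokman, and A.~Quas. Hilbert space Lyapunov exponent stability. {\em Trans. Amer. Math. Soc.}, 372:2357--2388, 2019.

\bibitem{gs} M.~Goldstein and W.~Schlag. H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions. {\em Ann. of Math.}, 154:155--203, 2001.

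\bibitem{gwz} A.~Guionnet, P.~M. Wood, and O.~Zeitouni. Convergence of the spectral measure of non-normal matrices. {\em Proc. Amer. Math. Soc.}, 142:667--679, 2014.

\bibitem{hvl} J.~K. Hale and S.~M. Verduyn Lunel. {\em Introduction to functional differential equations}. Springer, 1993.

\bibitem{jm} S.~Jitomirskaya and C.~A. Marx. Analytic quasi-periodic cocycles with singularities and the Lyapunov exponent of extended Harper's model. {\em Comm. Math. Phys.}, 316:237--267, 2012.

\bibitem{kingman} J.~F.~C. Kingman. The ergodic theory of subadditive stochastic processes. {\em J. Roy. Statist. Soc. Ser. B}, 30:499--510, 1968.

\bibitem{ly} F.~Ledrappier and L.-S. Young. Stability of Lyapunov exponents. {\em Ergodic Theory Dynam. Systems}, 11:469--484, 1991.

\bibitem{mil69} V.~M. Millionshchikov. A proof of the attainability of the central exponents of linear systems. {\em Sibirsk. Mat. Zh.}, 10:99--104, 1969.

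\bibitem{mil70} V.~M. Millionshchikov. On the theory of characteristic Lyapunov exponents. {\em Mat. Zametki}, 7:503--513, 1970.

\bibitem{rivlin} T.~J. Rivlin. {\em An introduction to the approximation of functions}. Dover, 1981.

\bibitem{sniady} P.~\'Sniady. Random regularization of Brown spectral measure. {\em J. Funct. Anal.}, 193:291--313, 2002.

\bibitem{strassen} V.~Strassen. The existence of probability measures with given marginals. {\em Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem{wy} Y.~Wang and J.~You. Examples of discontinuity of Lyapunov exponent in smooth quasiperiodic cocycles. {\em Duke Math. J.}, 162:2363--2412, 2013.

\end{thebibliography}
\end{document}
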